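\documentclass[12pt]{article}

\usepackage[a4paper, total={6.4in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{S}}
\newcommand{\M}{{\mathcal{M}_{g,1}^{\N}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\bW}{\overline{W}}
\DeclareMathOperator{\ewt}{ewt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{On Weierstrass points of expected dimension}
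\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-36pt}
\begin{abstract}
\noindent
We prove a converse to the lower bound of Contiero, Fontes, Stevens and Quispe Vargas for the dimension of the moduli space of pointed curves with a given Weierstrass semigroup. Suppose that the last two gaps of a numerical semigroup of genus $g$ differ by $d$, and that the bound is at least $19(g-d)+7$. Then the semigroup is a Weierstrass semigroup, and the bound is the dimension of a component of its moduli space. For symmetric semigroups this is an existence theorem of Eisenbud--Harris type for subcanonical points. It reaches codimension $2g-O(\sqrt g)$ in the subcanonical locus, whose dimension is $2g-1$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Keywords and Phrases:} Weierstrass Points, Symmetric Semigroups, Moduli of Curves.}
\footnotetext{{\bf 2020 MSC:} 14H55, 14H10, 14H51, 32G15.}}

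\section{Introduction}

Let $P$ be a point on a smooth complex projective curve $C$ of genus $g>1$. The pole orders at $P$ of the regular functions on $C\setminus P$ form the Weierstrass semigroup of $P$, which has $g$ gaps $\ell_1<\dots<\ell_g$. For a numerical semigroup $\N$ of genus $g$ we write $\M\subset\mathcal{M}_{g,1}$ for the locus where the Weierstrass semigroup equals $\N$. Hurwitz asked when $\M$ is nonempty, and the next question is what its dimension is.

Contiero, Fontes, Stevens and Quispe Vargas \cite{CFSV} showed that every component $X$ of $\M$ satisfies
\begin{equation}\label{bounds}
3g-2-\ewt(\N)\ \leq\ \beta(\N):=2g-2+\lambda(\N)-\dim \mathrm{T}^{1,+}(\CC[\N])\ \leq\ \dim X .
\end{equation}
Here $\lambda(\N)$ is the type of $\N$, and $\mathrm{T}^{1,+}$ is the part of positive degree of the space of first order deformations of the monomial curve. The left hand side is Pflueger's earlier bound \cite{Pf}; the effective weight $\ewt(\N)$ counts the pairs formed by a generator and a larger gap. We regard $\beta(\N)$ as the expected dimension of $\M$. The inequality does not say whether $\M$ is nonempty, or whether the bound is attained.

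The general existence theorems are due to Eisenbud and Harris \cite{EH} and Komeda \cite{Ko} for primitive semigroups of weight less than $g$, and to Pflueger \cite{Pf} for all semigroups with $\ewt(\N)<g$. They produce components of dimension at least $2g-1$, for which the two bounds in \eqref{bounds} agree. Among the symmetric semigroups, those with $\ell_g=2g-1$, they cover only three in each genus $g\geq4$. These are the negatively graded ones of Rim and Vitulli \cite{RV}, which Bullock \cite{Bl} identified with the generic semigroups on the three components of the locus of subcanonical points. Further cases in which $\beta(\N)$ is attained include the families of symmetric semigroups of multiplicity six in \cite{CFSV} and all semigroups of genus at most seven \cite{St}. Bastianelli and Pirola \cite{BP} and Ballico, Bastianelli and Benzo \cite{BBB} constructed loci of subcanonical points of expected dimension on which the single number $h^0((g-1)P)$ is prescribed.

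Our main result (Theorem \ref{main}) is the following. Put $d=\ell_g-\ell_{g-1}$. If
\begin{equation}\label{hyp}
\beta(\N)\ \geq\ 19(g-d)+7,
\end{equation}
then $\M$ is nonempty and has a component of dimension exactly $\beta(\N)$. A negative bound cannot be attained, so \eqref{hyp} is the best possible condition up to the size of its right hand side.

For a symmetric semigroup $d$ is the multiplicity. The expected codimension of $\M$ in the subcanonical locus, which has dimension $2g-1$, is in our range
\[
w(\N)=\sum_{a\in\N,\ 0<a<g}(g-1-a).
\]
We deduce that for every $n\leq 2g-g^{2/3}$ almost all symmetric semigroups with $w(\N)=n$ occur in the expected dimension (Corollary \ref{almostall}). In the upper half of this range Pflueger's bound is typically negative, so the improvement in \eqref{bounds} is what gives the right answer.

As in \cite{EH, Bl, Pf}, we attach elliptic curves with two marked points that differ by torsion. In those papers each elliptic curve accounts for at most one condition. For a subcanonical point that condition is used up by the last gap. We take torsion of order two instead, which allows many nongaps to move at once. The resulting degenerations are not dimensionally proper, and most of them do not smooth. We compute the first order obstruction. It says that certain Laurent coefficients on one side of the elliptic curve must match certain coefficients on the other side. The matching equations can be solved because both sets of coefficients are algebraically independent, and this independence is passed on to the next step of the induction.

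In Section \ref{secexp} we identify $\beta(\N)$ with a codimension in an orthogonal Grassmannian. Section \ref{secplumb} describes the effect of plumbing on this Grassmannian. It combines the isotropic description of theta characteristics of Mumford \cite{Mu} and Harris \cite{Ha} with the analytic setting of Segal and Wilson \cite{SW}. Symmetric semigroups are treated in Section \ref{secsym}. In Section \ref{secgen} we reduce the general case to the symmetric one.

\section{The expected dimension}\label{secexp}

Let $\N$ be a numerical semigroup of genus $g>1$, multiplicity $m$ and last gap $F=\ell_g$. The ideal of the monomial curve is minimally generated by binomials $X^{\alpha}-X^{\alpha'}$. For $l>0$ let $V_l$ be the span of the vectors $\alpha-\alpha'$ for those binomials whose weight $s$ satisfies $s+l\notin\N$. We use the following result, whose second part rests on Buchweitz's description of $\mathrm{T}^1$ \cite{Bu}.

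\begin{thm}[{\cite[Thm.~2.4 and proof of Prop.~2.8]{CFSV}}]\label{cfsv}
Every component of $\M$ has dimension at least $\beta(\N)$, and
\[
\beta(\N)=3g-2-\ewt(\N)+\sum_{l>0}\dim V_l .
\]
\end{thm}

Call a gap $h$ a \emph{hole} if $F-h$ is also a gap. There are $k:=2g-1-F$ holes. With $a,b$ running over the positive elements of $\N$ and $h$ over the holes, put
\begin{equation}\label{defw}
w(\N)=\#\{(a,b)\mid a<b,\ a+b<F\}+\#\{(a,h)\mid a<h\}.
\end{equation}

Fix $g$ and an integer $d$ with $3d>2g$. Let $\mathfrak{S}(F)$ be the set of semigroups of genus $g$ with $\ell_g=F$ and $\ell_g-\ell_{g-1}\geq d$. Such a semigroup is not ordinary, so $F-m$ is a gap and $m\geq d$. Therefore
\begin{equation}\label{shape}
\N=\{0\}\cup T\cup\{n\mid n>F-d,\ n\neq F\},\qquad T\subset[d,F-d],\quad \#T=F-g-d+1,
\end{equation}
and $a+b\neq F$ for all $a,b\in T$. Conversely, every such $T$ defines an element of $\mathfrak{S}(F)$, because $2d>F-d$.

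\begin{lem}\label{beta}
For $\N\in\mathfrak{S}(F)$ we have $\beta(\N)=2g-1+k-w(\N)$.
\end{lem}

\begin{proof}
For $s<F$ let $\nu_s$ be the number of ways to write $s=a+b$ with positive nongaps $a\leq b$. Since $F<3m$, these $a$ and $b$ are generators. The only gap that can exceed $2m$ is $F$. Hence $\ewt(\N)=\wt(\N)-\#\{s\mid\nu_s>0\}$, where the weight $\wt(\N)$ counts the pairs formed by a positive nongap and a larger gap. For the same reason $V_l$ involves only the binomials of weight $s=F-l$. These are quadratic, and different monomials of weight $s$ have no variable in common. So $\dim V_{F-s}=\max(\nu_s-1,0)$, and Theorem \ref{cfsv} gives
\[
\beta(\N)=3g-2-\wt(\N)+\sum_s\nu_s .
\]
The gaps are $F$, the numbers $F-b$ for the positive nongaps $b<F$, and the holes. They contribute to $\wt(\N)$, respectively, $F-g$, the number of ordered pairs with $a+b<F$, and the number of pairs $a<h$. Thus $\wt(\N)-\sum\nu_s=F-g+w(\N)$.
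\end{proof}

The number $w(\N)$ is a Schubert codimension. Take a nondegenerate quadratic space with a basis $v_n$, where $n$ runs over an interval symmetric about $F/2$. Assume that $v_a$ and $v_b$ are orthogonal when $a+b<F$. The isotropic subspaces $U$ whose set of highest indices is $T$ form a Schubert cell. The tangent space to the isotropic Grassmannian is an extension of $\Lambda^2U^*$ by $\operatorname{Hom}(U,U^\perp/U)$. The two terms of \eqref{defw} count the directions in these two spaces that raise the index. So the cell has codimension $w(\N)$.

\section{Plumbing subcanonical points}\label{secplumb}

\subsection{Framed curves}

A \emph{framed curve} of genus $g\geq2$ is a triple $(C,P,t)$, where $t$ is a local coordinate at $P$ such that $t^{2g-2}dt$ extends to a holomorphic differential $\omega$ on $C$. Framed curves form a smooth variety $\HH_g$ of dimension $2g$, on which the periods of $\omega$ are local coordinates \cite{KZ}. It maps onto the subcanonical locus with one-dimensional fibres.

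We expand functions in the basis $e_j=t^{j-g+1}$, so that
\[
\langle e_j,e_{j'}\rangle:=\Res\, e_je_{j'}\,\omega=\delta_{j+j',-1}.
\]
We always work modulo constants, and only with functions $f$ such that $\Res f\omega=0$. The indices $g-1$ and $-g$ are therefore omitted throughout. Let $H$ be the Hilbert space of such series which are square integrable on a small circle around $P$. For a set of indices $J$, let $H_J$ be the closed span of the $e_j$ with $j\in J$; we write $H_{<n}$ and $H_{\geq n}$ in the obvious sense. The \emph{order} of a meromorphic series is its smallest index.

For $A\subset[0,g-2]$ put
\[
\tA=A\cup\{j<0\mid -1-j\notin A\},\qquad w(A)=\sum_{a\in A}a .
\]
The \emph{chart} of $A$ consists of the isotropic subspaces of $H$ which are graphs of bounded operators on $H_{\tA}$. Such a subspace $W_A(x)$ is given by a skew matrix $x$ and has the basis
\[
w_j(x)=e_j+\sum_{j'\in\tA}x_{jj'}\,e_{-1-j'},\qquad j\in\tA .
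\]
For two skew matrices we have
\begin{equation}\label{pairing}
\langle w_j(x),w_{j'}(x')\rangle=x_{jj'}-x'_{jj'} .
\end{equation}
An entry $x_{jj'}$ is called \emph{normal} if $j+j'\geq0$. All other entries have $j+j'\leq-2$. Up to skew symmetry there are $w(A)$ normal entries, and they vanish if and only if the set of orders of $W_A(x)$ is $\tA$.

Let $W(C)\subset H$ be the space of boundary values of the functions that are holomorphic on $C$ outside the circle. It is isotropic by Cauchy's theorem. The semigroup $\N$ of $P$ is symmetric, so the set of orders of $W(C)$ is $\tA$, where
\[
A=\{g-1-a\mid a\in\N,\ 0<a<g\}.
\]
The set $A$ determines $\N$. The pairs in \eqref{defw} correspond to the normal entries, so $w(\N)=w(A)$. Let $\HH_g^A\subset\HH_g$ be the locus with given $A$. Near a point of $\HH_g^A$ we have $W(C)=W_A(x(C))$, with $x(C)$ holomorphic in $C$ (cf.\ \cite[\S6]{SW}), and $\HH^A_g$ is the zero set of the normal entries.

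Suppose $n-1\in A$ and $n\notin A$. A function of order $n-1$ on $C\in\HH^A_g$ has, up to a factor, an expansion
\[
e_{n-1}+b_n(C)\,e_n+\cdots .
\]
This defines a regular function $b_n(C)=x_{n-1,-n-1}(C)$ on $\HH_g^A$.

\subsection{Bridges}

A \emph{bridge} from $g$ to $g'=g+h$ is a curve $B$ of genus $h$ with distinct points $Q,P$ and a differential $\omega$ with divisor $(2g'-2)P-2gQ$, together with coordinates $1/s$ at $Q$ and $t$ at $P$ in which
\[
\omega=s^{2g-2}ds\qquad\text{and}\qquad\omega=t^{2g'-2}dt .
\]
One may add a constant to $s^{2g-1}$. This does not affect the first two terms of any expansion. We do not count the constant as a parameter, and we choose it holomorphically in local families. Bridges then form a smooth variety of dimension $2h$, and the periods are again local coordinates \cite{Bo}.

Consider functions that are holomorphic on $B$ outside small discs around $Q$ and $P$. Such a function $f$ has an expansion $f_Q$ in the basis $e_j=s^{j-g+1}$ and an expansion $f_P$ in the basis $e_j=t^{j-g'+1}$. We use the notation $H$, and the conventions above, at both ends. By Cauchy's theorem
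\begin{equation}\label{isometry}
\langle f_Q,f'_Q\rangle=\langle f_P,f'_P\rangle .
\end{equation}
For a subspace $W\subset H$ put $B\circ W=\{f_P\mid f_Q\in W\}$.

For small $\eps\neq0$ we plumb $C\in\HH_g$ to $B$ by identifying the coordinate of $C$ with $\eps s$. The two differentials agree up to a constant factor, so we obtain a framed curve $C\#_\eps B\in\HH_{g'}$. Its periods are those of $B$ together with a fixed multiple of those of $C$. Hence \emph{for fixed $\eps$ the map $(C,B)\mapsto C\#_\eps B$ is a local biholomorphism}. Two bridges are plumbed in the same way, after rescaling the coordinate $s$ of the first one by a constant. Plumbing multiplies the coefficient of $e_j$ by $\eps^j$, up to a common factor. Therefore
\begin{equation}\label{glue}
W(C\#_\eps B)=B\circ W_A(x(C)[\eps]),\qquad\text{where}\quad x[\eps]_{jj'}=\eps^{-1-j-j'}x_{jj'} .
\end{equation}
Since $\tA$ is bounded above, the non-normal part of $x[\eps]$ is a holomorphic operator-valued function of $(x,\eps)$ near $\eps=0$, and it vanishes at $\eps=0$. Only the finitely many normal entries can have poles.

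Let $|n|<g$. The functions on $B$ with $f_Q\in H_{<n}$ and $f_P\in H_{\geq n}$ are the sections of the divisor
\[
D_n=(g'-1-n)P-(g-n)Q
\]
of degree $h-1$. We call $n$ \emph{regular} for $B$ if $h^0(D_n)=h^1(D_n)=0$. As $D_n+D_{-n}$ is canonical, $n$ is regular if and only if $-n$ is. If $n$ is regular, then the $H_{\geq n}$-part of $f_Q$ and the $H_{<n}$-part of $f_P$ can be prescribed arbitrarily, and they determine $f$. The resulting operator is bounded and holomorphic in $B$. For regular $n$ we define $b_n(B)$ and $b'_n(B)$ by means of the unique functions $f$ and $f'$ with
\begin{equation}\label{defb}
\begin{aligned}
f_Q&\in H_{<n}, & f_P&=e_{n-1}+b_n(B)\,e_n+(\text{higher indices}),\\
f'_P&\in H_{\geq n}, & f'_Q&=e_n+b'_n(B)\,e_{n-1}+(\text{lower indices}).
\end{aligned}
\end{equation}

Let $0<N<g$ be regular, and put $\overline H=H_{[-N,N)}$. For $A\subset[0,N)$ let $\bW_A(x)\subset\overline H$ be the projection of $W_A(x)\cap H_{\geq-N}$. It is the maximal isotropic subspace given by the truncation of $x$. Choose a symmetric set of regular integers in $[-N,N]$ that contains $\pm N$. It divides $[-N,N)$ into intervals $I=[n_1,n_2)$. Let $\UU^+$ and $\UU^-$ be the groups of block unipotent isometries of $\overline H=\bigoplus H_I$ which raise, respectively lower, the index.

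\begin{lem}\label{gauss}
The functions with $f_Q\in H_{<N}$ and $f_P\in H_{\geq-N}$ give the graph of an isometry $\gamma_B$ of $\overline H$. It factors as
\[
\gamma_B=L\,\delta\,U,\qquad L\in\UU^+,\quad U\in\UU^-,\quad \delta=\textstyle\bigoplus\delta_I .
\]
The graph of $\delta_I\in \mathrm{GL}(H_I)$ is given by the space $V_I$ of functions with $f_Q\in H_{<n_2}$ and $f_P\in H_{\geq n_1}$. If $f\in V_I$ and $u$ is the $H_I$-part of $f_Q$, then $f_Q$ and $f_P$ project to $U^{-1}u$ and $L\delta u$ in $\overline H$.
\end{lem}

\begin{proof}
By Riemann--Roch $\dim V_I=n_2-n_1$. The two projections $V_I\to H_I$ have kernels $H^0(D_{n_1})$ and $H^0(D_{n_2})$, so they are isomorphisms. The same holds for the whole interval $[-N,N)$. This defines $\gamma_B$ and $\delta$, and the last sentence of the lemma defines $U$ and $L$. By \eqref{isometry} the map $\gamma_B$ is an isometry. The factors are isometries because the block Gauss decomposition is unique.
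\end{proof}

A normal entry $x_{jj'}$ is \emph{inner} if $j$ and $-1-j'$ lie in the same interval, and \emph{outer} otherwise. Let $\Lambda=\bigoplus\Lambda_I$, with $\Lambda_I\subset H_I$, be a maximal isotropic subspace of $\overline H$. We need three standard facts about opposite parabolic subgroups.
\begin{itemize}
\item[(a)] Suppose $\Lambda=\bW_A(y)$, where $y$ has only inner normal entries. Adding arbitrary outer entries to $y$ parametrizes the orbit $\UU^-\Lambda$ isomorphically.
\item[(b)] In the situation of (a), the subvariety of the chart where the outer entries vanish is $\UU^+$-invariant. It meets $\UU^-\Lambda$ transversally in the point $\Lambda$.
\item[(c)] The group $\UU^+$ preserves orders. An element of $\UU^-\Lambda$ which has exactly $\dim\Lambda_I$ orders in each interval $I$ is equal to $\Lambda$.
\end{itemize}

The next lemma extends \eqref{glue} to $\eps=0$.

\begin{lem}\label{transfer}
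Let $N$ be regular for $B_0$, let $A,A'\subset[0,N)$, and let $y_0$ be a skew matrix with only normal entries. Suppose that $\gamma_{B_0}\bW_A(y_0)$ lies in the chart of $A'$. Then for $(B,x)$ near $(B_0,y_0)$ we have
\[
B\circ W_A(x)=W_{A'}(X),
\]
with $X$ holomorphic in $(B,x)$. The function $f$ with $f_P=w_j(X)$ is also holomorphic in $(B,x)$. If $x$ has only normal entries, then $\bW_{A'}(X)=\gamma_B\bW_A(x)$.
\end{lem}

\begin{proof}
Write the $H_{\tA}$-part of $f_Q$ as $u+u'$, with $u\in\overline H$ and $u'\in H_{<-N}$. Let $v$ be the $H_{<-N}$-part of $f_P$. The condition $f_Q\in W_A(x)$ says that the $H_{\geq-N}$-part of $f_Q$ is $u+x(u+u')$. Since $-N$ is regular, the functions in question correspond to the solutions of an equation
\[
u'=R_B\bigl(u+x(u+u'),\,v\bigr),
\]
where $R_B$ is bounded and holomorphic in $B$. A matrix with only normal entries annihilates $H_{<-N}$. So for $x$ near $y_0$ a Neumann series gives a unique solution $u'$ for each $(u,v)$, holomorphically in $(B,x)$. If $x$ has only normal entries, then $H_{<-N}\subset W_A(x)\subset H_{<N}$, and the solutions with $v=0$ project onto $\gamma_B\bW_A(x)$. Finally, the map from $(u,v)$ to the $H_{\widetilde{A'}}$-part of $f_P$ is block triangular, and it is invertible at $(B_0,y_0)$ by hypothesis.
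\end{proof}

\subsection{Bridges with independent coefficients}

On an elliptic bridge from $g$ to $g+1$ the class $P-Q$ is $2g$-torsion, and $D_n=(g-n)(P-Q)$. We use three kinds. If $P-Q$ has order $2g$, then every $n$ with $|n|<g$ is regular. If it has order $g$, then only $n=0$ is irregular. These two kinds are the ones in \cite{Bl}. If it has order $2$, then $n$ is irregular exactly when $n\equiv g\pmod 2$.

\begin{lem}\label{pad}
Let $g\geq3$ and $h\geq1$. The variety of bridges from $g$ to $g+h$ has irreducible components $\BB^{\rm even}$ and $\BB^{\rm odd}$ with the following properties.
\begin{itemize}
\item[(i)] For a general member, every $n$ with $0<|n|<g$ is regular. The integer $0$ is regular for a general member of $\BB^{\rm even}$ and irregular on $\BB^{\rm odd}$.
\item[(ii)] Let $K\subset[1,g-2]$ with $\#K\leq2h-2$, and assume $1\notin K$ in the odd case. Then the functions $b_n$, $n\in K$, are algebraically independent. So are the functions $b'_n$, $n\in K$.
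\end{itemize}
\end{lem}

\begin{proof}
We begin with the curve $\CC/(\mathbb{Z}+\tau\mathbb{Z})$, with $Q=0$ and $P=p:=1/2g$. Let $\vartheta$ be the odd theta function. For $q=e^{2\pi i\tau}$ we have
\[
Z(z):=\frac{\vartheta'(z)}{\vartheta(z)}=\pi\cot\pi z+4\pi\sum_{\nu\geq1}\frac{q^\nu}{1-q^\nu}\sin2\pi\nu z .
\]
The matrix $(\sin(\pi\nu r/g))_{1\leq\nu,r<g}$ is invertible. Hence $Z(p),Z(2p),\dots,Z((g-1)p)$ are linearly independent functions of $\tau$.

Put $r=g-n$. Up to constant factors, the functions in \eqref{defb} and the differential are
\[
f=\frac{\vartheta(z)^r\vartheta(z-(r+1)p)}{\vartheta(z-p)^{r+1}},\qquad
f'=\frac{\vartheta(z)^{r-1}\vartheta(z-rp)}{\vartheta(z-p)^{r}},\qquad
\omega=\frac{\vartheta(z-p)^{2g}}{\vartheta(z)^{2g}}\,dz .
\]
Expand $f$ in powers of $z-p$ and $f'$ in powers of $z$. In both cases the ratio of the second coefficient to the first is $rZ(p)-Z(rp)$. From the formula for $\omega$ we get $t=\mu(z-p)(1+c(z-p)+\cdots)$ and $1/s=\mu'z(1+c'z+\cdots)$, where $c$ and $c'$ are rational multiples of $Z(p)$. Therefore
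\[
\mu\, b_n\equiv\mu'\,b'_n\equiv-Z((g-n)p)\pmod{\mathbb{Q}\,Z(p)} .
\]
Either of $(\tau,\mu)$ and $(\tau,\mu')$ is a system of local coordinates on the family. So $b=(b_n)_{n\in K}$ sweeps out the cone over a curve in $\CC^K$ which lies in no hyperplane through the origin. The image of this curve in any quotient $\CC^K/T$ has the same property. Hence the tangent plane of the cone at a general point has an image of dimension $\min(2,\operatorname{codim}T)$ in $\CC^K/T$. The same holds for $b'$.

Next let $B_1$ and $B_2$ be consecutive bridges, and let $n$ be regular for both. The functions on $B_1$ with $f_Q\in H_{<n}$ have expansions $f_P$ which fill the graph of an operator $H_{<n}\to H_{\geq n}$. Seen from $B_2$ after plumbing, this operator is $\eps\,b_n(B_1)$ times the elementary operator $e_{n-1}\mapsto e_n$, plus $O(\eps^2)$. By a Neumann series, $n$ is regular for $B_1\#_\eps B_2$ and
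\begin{equation}\label{firstorder}
b_n(B_1\#_\eps B_2)=b_n(B_2)+\eps\,c_n(B_2)\,b_n(B_1)+O(\eps^2).
\end{equation}
Here $c_n(B_2)$ is the coefficient of $e_{n-1}$ in $f_Q$ times the coefficient of $e_n$ in $f'_P$, for the functions \eqref{defb} on $B_2$. It is nonzero when $n-1$ and $n+1$ are regular for $B_2$. Assume this for all $n\in K$. Let $B_1$ be a general elliptic bridge of the first kind, and let $\eps$ be small. By \eqref{firstorder} and the previous paragraph, the rank of the differential of $b$ at $B_1\#_\eps B_2$ is at least $\min(\#K,\,\rho+2)$, where $\rho$ is its rank at $B_2$. For $B_1$ of the second kind it is at least $\rho$. The same argument applies to $b'$, with the roles of $B_1$ and $B_2$ exchanged.

Now plumb a chain of $h$ elliptic bridges, each varying in a small polydisc. In the even case take all of them of the first kind. In the odd case take exactly one of the second kind. The resulting bridges form a connected family, and we let $\BB$ be the component containing it. Building up the chain from the end $P$ proves (ii) for $b$, and building it up from the end $Q$ proves (ii) for $b'$. The regularity statements in (i) were shown above. Finally, $D_0$ is a theta characteristic, and its parity is the sum of the parities on the elliptic curves \cite{Co}. So it is odd on $\BB^{\rm odd}$.
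\end{proof}

\section{Symmetric semigroups}\label{secsym}

Let $K$ be a set of integers $n$ with $n-1\in A$ and $n\notin A$. We say that $A$ is \emph{$K$-proper in genus $g$} if $\HH_g^A$ has an irreducible component of dimension $2g-w(A)$ on which the functions $b_n$, $n\in K$, are algebraically independent.

For an integer $i$ we define an operation $T_i$ on finite subsets of $\Nat$, depending only on the parity of $i$. It replaces $n$ by $n-1$ for all $n\geq1$ such that $n\equiv i\pmod2$, $n$ is in the set and $n-1$ is not. We say that these $n$ are \emph{moved}. If $i$ is even, $T_i$ also deletes $0$. The following proposition undoes one such operation.

\begin{prop}\label{step}
Let $e\geq1$ and $g\geq e+3$. Let $A'\subset[0,e-1]$ and $A=T_g(A')$, and let $K$ be the set of moved elements. Let $K'$ be a set of integers $n\not\equiv g\pmod2$ with $n-1\in A'$ and $n\notin A'$. Let $h$ satisfy
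\[
2h-2\geq\max(\#K+1,\ \#K').
\]
If $A$ is $K$-proper in genus $g$, then $A'$ is $K'$-proper in genus $g'=g+1+h$.
\end{prop}

\begin{proof}
We look for curves of the form $(C\#_\eps E)\#_\eps B$. Here $C$ is near $\HH_g^A$, and $E$ is an elliptic bridge with $P-Q$ of order two. The bridge $B$ from $g+1$ to $g'$ lies in a component $\BB$ given by Lemma \ref{pad}. We take $\BB=\BB^{\rm odd}$ if $g$ is even and $0\notin A'$, and $\BB=\BB^{\rm even}$ otherwise.

Choose $N\in\{e+1,e+2\}$ with $N\not\equiv g\pmod2$. The integers $n\not\equiv g$ with $|n|\leq N$ are regular for $E$ and for a general $B$. They divide $[-N,N)$ into the intervals $I_n=\{n-1,n\}$, $n\equiv g$. Put
\[
M=\{n\geq1\mid n\equiv g,\ n-1\in A,\ n\notin A\}\ \supset\ K .
\]
When $\BB=\BB^{\rm odd}$ we have $1\notin M\cup K'$, so Lemma \ref{pad}(ii) applies to these indices in both cases.

Because $A=T_g(A')$, the set $\tA$ contains $n-1$ whenever it contains the upper element $n$ of an interval $I_n$. So all $w(A)$ normal entries in the chart of $A$ are outer. Let $A^+$ be obtained from $A$ by replacing $n-1$ by $n$ for all $n\in M$, and by adding $0$ if $g$ is even. In the chart of $A^+$ the inner entries are the $X_{n,-n}$ with $n\in M$, and there are again $w(A)$ outer entries.

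\medskip\noindent\emph{Step 1: crossing $E$.}
Let $x(C,y,\eps)$ be the matrix whose normal entries are free variables $y$, and whose other entries are those of $x(C)[\eps]$. It is holomorphic near $\eps=0$, where it equals $y$.

Write $\gamma_E=L\delta U$ as in Lemma \ref{gauss}. For $n\equiv g$ a nonzero section of $D_n$ lies in $V_{I_n}$. It shows that $\delta$ maps $e_{n-1}$ to a nonzero multiple of $e_n$. Hence $\delta\,\bW_A(0)=\bW_{A^+}(0)$. By (a), the map $y\mapsto\gamma_E\bW_A(y)$ is an isomorphism onto $L\,\UU^-\bW_{A^+}(0)$. Let $y^0=y^0(E)$ correspond to $L\bW_{A^+}(0)$, so that $\bW_A(y^0)=U^{-1}\bW_A(0)$. By Lemma \ref{transfer}, for $y$ near $y^0$ and $\eps$ near $0$ we can write
\[
E\circ W_A(x(C,y,\eps))=W_{A^+}(X).
\]
At $(y,\eps)=(y^0,0)$ we get a matrix $X^0$ whose normal entries all vanish. By (b), the outer entries of $X$ can be used as coordinates in place of $y$. We introduce $w(A)$ new variables $z$, varying in any bounded open set, and we define $y=y(C,E,z,\eps)$ by
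\begin{equation}\label{outer}
X_{jj'}=\eps^{\,j+j'+1}z_{jj'}\qquad\text{for all outer entries.}
\end{equation}
This $y$ is holomorphic and equals $y^0$ at $\eps=0$. In particular $x-y^0=O(\eps)$.

\medskip\noindent\emph{Step 2: the inner entries.}
We claim that for $n\in M$
\begin{equation}\label{inner}
X_{n,-n}=\eps\,\kappa_n\,b_n(C)+O(\eps^2),\qquad\text{with }\kappa_n=\kappa_n(E)\neq0 .
\end{equation}
Let $f^0$ and $f^*$ be nonzero sections of $D_n$ and $D_{-n}$ on $E$. Since $n-1$ and $-n-1$ lie in $\tA$, Lemma \ref{gauss} shows that $f_Q^0,f^*_Q\in W_A(y^0)$. So we can write
\begin{align*}
f^0_Q&=\sum_{j\leq n-1}c^0_j\,w_j(y^0), & f^0_P&=\sum_{j\geq n}p_j\,w_j(X^0),\\
f^*_Q&=\sum_{j'\leq-n-1}c^*_{j'}\,w_{j'}(y^0), & f^*_P&=\sum_{j'\geq-n}p^*_{j'}\,w_{j'}(X^0).
\end{align*}
The four extreme coefficients are nonzero, because $n\pm1$ are regular. Let $f$ be the function with $f_P=\sum p_j\,w_j(X)$. Then $f_Q=\sum c_j\,w_j(x)$ with $c=c^0+O(\eps)$. Applying \eqref{isometry} and \eqref{pairing} to $f$ and $f^*$ gives
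\[
\sum_{j,j'}p_j\,p^*_{j'}\,(X-X^0)_{jj'}=\sum_{j,j'}c^0_j\,c^*_{j'}\,(x-y^0)_{jj'}+O(\eps^2).
\]
On the left, every term except $(j,j')=(n,-n)$ has $j+j'\geq1$, and is $O(\eps^2)$ by \eqref{outer}. On the right, every term except $(n-1,-n-1)$ has $j+j'\leq-3$, and their sum is $O(\eps^2)$ by the definition of $x[\eps]$. What remains is
\[
p_n\,p^*_{-n}\,X_{n,-n}=c^0_{n-1}\,c^*_{-n-1}\,\eps\,b_n(C)+O(\eps^2),
\]
which proves \eqref{inner}.

By \eqref{outer} and \eqref{inner}, the matrix $X[\eps]$ extends holomorphically to $\eps=0$. There it has only normal entries. The outer ones are $z$ and the inner ones are $\kappa_nb_n(C)$.

\medskip\noindent\emph{Step 3: crossing $B$ when $\eps=0$.}
Now write $\gamma_B=L\delta U$. Let $\Lambda$ be the subspace given by the inner entries alone. For $n\in M$ the line $\Lambda_{I_n}$ is spanned by $e_n+\kappa_nb_n(C)e_{n-1}$. As $z$ varies, $\gamma_B\bW_{A^+}(X[\eps])$ runs isomorphically through $L\,\UU^-\delta\Lambda$. By (c) it can have the orders prescribed by $A'$ only at the point $L\delta\Lambda$. This determines $z$ as a holomorphic function of $(C,E,B)$. By \eqref{defb}, the line $\delta\Lambda_{I_n}$ has order $n$ if $\kappa_nb_n(C)=b'_n(B)$, and order $n-1$ otherwise. If $g$ is even, then $\delta$ preserves or exchanges the two isotropic lines in $H_{I_0}$ according as $0$ is regular for $B$ or not. Our choice of $\BB$ therefore gives the right order in $I_0$. So $L\delta\Lambda$ has the orders prescribed by $A'$ if and only if
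\begin{equation}\label{match}
\kappa_n\,b_n(C)=b'_n(B)\quad(n\in K),\qquad\qquad \kappa_n\,b_n(C)\neq b'_n(B)\quad(n\in M\setminus K).
\end{equation}

We solve these conditions. Fix $E$, and let $Y\subset\HH^A_g$ be the component given by the hypothesis. The maps $(\kappa_nb_n)\colon Y\to\CC^K$ and $(b'_n)\colon\BB\dashrightarrow\CC^K$ are both dominant. So for a general $B$ the equalities in \eqref{match} have a solution $C\in Y$ which is a smooth point of $\HH_g^A$, and at which the first map is submersive. As $\#K+1\leq2h-2$, each $b'_n$ with $n\in M\setminus K$ is nonconstant near $B$ on the fibre of the second map. Moving $B$ slightly in this fibre, we obtain the inequalities as well. Since $B$ is general, the maps $(b'_n)_{n\in K}$ and $(b_n)_{n\in K'}$ are submersive at $B$. We take this triple, with the corresponding $z$ and with $\eps=0$, as base point.

\medskip\noindent\emph{Step 4: smoothing.}
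The variables $(C,E,B,z,\eps)$, with $C$ now varying in $\HH_g$, range over a manifold of dimension $2g'+w(A)+1$. By Lemma \ref{transfer}, near the base point we have $B\circ W_{A^+}(X[\eps])=W_{A'}(X')$ with $X'$ holomorphic. Let $\mathcal{Z}$ be defined by the $w(A)+w(A')$ equations
\[
x_{jj'}(C)=\eps^{\,j+j'+1}y_{jj'}\quad\text{and}\quad X'_{jj'}=0,
\]
taken over the normal entries for $A$ and for $A'$ respectively. Every component of $\mathcal{Z}$ has dimension at least $2g'-w(A')+1$. By Step 3, the fibre $\mathcal{Z}_0$ over $\eps=0$ is the set of triples with $C\in Y$ that satisfy \eqref{match}. Its dimension is
\[
(2g-w(A))+2+2h-\#K=2g'-w(A').
\]
Hence for small $\eps\neq0$ the fibre $\mathcal{Z}_\eps$ is nonempty and of this same dimension. For such $\eps$ the first set of equations says that $x=x(C)[\eps]$, so $y$ and $z$ are determined by $(C,E)$. By \eqref{glue}, applied twice, the second set says that $(C\#_\eps E)\#_\eps B$ lies in $\HH_{g'}^{A'}$. Since plumbing is a local biholomorphism, $\mathcal{Z}_\eps$ is locally isomorphic to $\HH_{g'}^{A'}$. This gives a component of dimension $2g'-w(A')$.

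It remains to prove the independence. For $n\in K'$ the function $b_n$ of the plumbed curve is the entry $X'_{n-1,-n-1}$, which is holomorphic on $\mathcal{Z}$. The index $n-1\in A'$ is the upper element of its interval, so on $\mathcal{Z}_0$ we have $e_{n-1}\in\delta\Lambda$. By Lemma \ref{gauss} and \eqref{defb}, $Le_{n-1}=e_{n-1}+b_n(B)e_n+\cdots$. Thus $X'_{n-1,-n-1}=b_n(B)$ on $\mathcal{Z}_0$. The projection $\mathcal{Z}_0\to\BB$ and the map $(b_n)_{n\in K'}$ on $\BB$ are submersive at the base point. Hence the map $(\eps,(b_n)_{n\in K'})$ on $\mathcal{Z}$ has a fibre of codimension $1+\#K'$ there. By semicontinuity the same is true nearby. So $(b_n)_{n\in K'}$ is dominant on the component we have found.
\end{proof}

The operations $T_i$, applied alternately, are the steps of the odd-even transposition sort.

\begin{lem}\label{sort}
Let $A\subset[0,e-1]$. Put $A_{2e}=A$ and $A_{i-1}=T_i(A_i)$ for $i=2e,\dots,1$, and let $K_i$ be the set of elements of $A_i$ moved by $T_i$. Then
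\[
A_0=\emptyset,\qquad \sum_i\#K_i=w(A),\qquad \#K_{i+1}\leq\#K_i+1 .
\]
\end{lem}

\begin{proof}
Instead of deleting $0$, let it move on to the negative integers, where it never blocks another element. After an operation, no element of that parity has a vacant position just below it. So from the second operation on, every element with a vacant position just below it moves. The smallest element therefore moves in every operation from the second on. A position vacated in an operation is still vacant at the end of it. By induction, the $r$-th smallest element moves in every operation from number $r+1$ on. It is negative after $r+e\leq2e$ operations. This proves the first two assertions.

The elements moved by $T_{i+1}$ become the upper ends of distinct maximal runs of consecutive integers in $A_i$. All but at most one of these runs have a positive lower end, and $T_i$ moves it.
\end{proof}

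\begin{thm}\label{symm}
Let $e\geq1$ and $A\subset[0,e-1]$. If
\[
2g\geq w(A)+18e+8,
\]
then $\HH_g^A$ has a component of dimension $2g-w(A)$. In particular, let $\N$ be a symmetric semigroup of genus $g$ and multiplicity $m$ with $2g-1-w(\N)\geq18(g-m)+7$. Then $\M$ has a component of dimension $2g-1-w(\N)=\beta(\N)$.
\end{thm}

\begin{proof}
Let $g_0\in\{e+3,e+4\}$ be odd. A general point of the odd nonhyperelliptic component of the subcanonical locus has the gaps $1,\dots,g_0-1,2g_0-1$, by \cite[Thm.~2.1]{Bl}. So $A_0=\emptyset$ is $K_1$-proper in genus $g_0$, as $K_1=\emptyset$. Put
\[
h_i=2\Bigl\lceil\frac{\#K_i+3}{4}\Bigr\rceil\leq\frac{\#K_i}{2}+3,\qquad g_i=g_{i-1}+1+h_i .
\]
Then $g_{i-1}\equiv i\pmod2$ and $2h_i-2\geq\#K_i+1\geq\#K_{i+1}$, where $K_{2e+1}=\emptyset$. By Proposition \ref{step} and induction, $A_i$ is $K_{i+1}$-proper in genus $g_i$. We end with $A$ in genus
\[
g_{2e}\leq e+4+\tfrac12w(A)+8e\leq g .
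\]
To reach the genus $g$ exactly, enlarge $h_{2e}$.

For the second statement take $e=g-m$. If $m=g$, then $A=\emptyset$ and $g\geq4$, and \cite{Bl} applies directly. The hypothesis implies $3m>2g$, so the value of $\beta(\N)$ is given by Lemma \ref{beta} with $d=m$.
\end{proof}

\begin{cor}\label{almostall}
Among the symmetric semigroups $\N$ of genus $g$ with $w(\N)=n$, consider those for which $\M$ has a component of dimension $\beta(\N)=2g-1-n$. Their proportion tends to $1$ as $g\to\infty$, uniformly for $0\leq n\leq2g-g^{2/3}$.
\end{cor}

\begin{proof}
There are $2q(n)$ sets $A\subset\Nat$ with $w(A)=n$, where $q(n)$ counts the partitions of $n$ into distinct parts. Put $e=\lceil g^{2/3}/20\rceil$. For large $g$, Theorem \ref{symm} shows that every such set with $A\subset[0,e-1]$ comes from a semigroup with the stated property. Other sets exist only when $n\geq e$, and there are at most $2n\,q(n-e)$ of them. Since $q(n)\sim c\,n^{-3/4}\exp(\pi\sqrt{n/3})$ and $e/\sqrt n\geq g^{1/6}/30$, this number is $o(q(n))$.
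\end{proof}

\begin{rmk}
For the semigroups of Theorem \ref{symm} we have $\dim\mathrm{T}^{1,+}(\CC[\N])=w(\N)$. The proof of Lemma \ref{beta} shows that $\beta(\N)$ exceeds Pflueger's bound by at least $w(\N)-2(g-m)$. For large $g$ we may take $e=\lceil2\sqrt g\rceil+1$ and $w(A)=2g-18e-8$. This gives components of dimension $18e+7=O(\sqrt g)$, for which the two bounds in \eqref{bounds} differ by $2g-O(\sqrt g)$. They also show that the conjecture in \cite[\S1]{Pf}, that all components of $\M$ have codimension at most $2g$, fails for symmetric semigroups.
\end{rmk}

\section{Non-symmetric semigroups}\label{secgen}

We keep $g$ and $d$ fixed, with $3d>2g$, and call $\N$ \emph{proper} if $\M$ has a component of dimension $\beta(\N)$. We pass from the last gap $F+1$ to the last gap $F$ by splitting off a simple zero of a differential, as in \cite{KZ}. The other gaps may change in the process. We do not need to know how, because a degeneration of Schubert varieties selects a suitable semigroup.

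\begin{prop}\label{split}
Let $F<2g-1$ and $\N\in\mathfrak{S}(F)$. There is a semigroup $\N^+\in\mathfrak{S}(F+1)$ with $w(\N^+)=w(\N)$ such that $\N$ is proper if $\N^+$ is.
\end{prop}

\begin{proof}
Let $T$ be as in \eqref{shape}, and put $\nu=\#T$, $w=w(\N)$ and $k=2g-1-F\geq1$. Let $V$ have the basis $v_n=t^{-n}$, $d-1\leq n\leq F+1-d$. Then $\dim V=2\nu+k+2$. For $\sigma\in\CC$ consider the form
\[
q_\sigma(v_a,v_b)=\Res\,v_av_b\,t^{F-1}(t+\sigma)\,dt=\delta_{a+b,F+1}+\sigma\,\delta_{a+b,F}.
\]
It is nondegenerate for $\sigma\neq0$, and the radical of $q_0$ is spanned by $v_{d-1}$. Let $\mathcal{G}$ be the variety of pairs $(U,\sigma)$, where $U\subset V$ is a $q_\sigma$-isotropic subspace of dimension $\nu+1$ with $v_{d-1}\notin U$. It is smooth over the $\sigma$-line, since $U$ never meets the radical. The fibre $\mathcal{G}_0$ is an affine bundle over the isotropic Grassmannian of $V/\CC v_{d-1}$. We call the preimages of the Schubert cells the \emph{cells} of $\mathcal{G}_0$. By Section \ref{secexp} they correspond to the semigroups $\N^+\in\mathfrak{S}(F+1)$, and have codimension $w(\N^+)$.

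For $\sigma\neq0$, the subspaces with pole orders $T\cup\{F+1-d\}$ form a Schubert cell of codimension $w$. Let $\Omega\subset\mathcal{G}$ be the closure of this family of cells, and let $\Omega_0$ be its fibre over $0$.

First we show that $\Omega_0$ is nonempty. Over a punctured disc choose an algebraic family of isotropic subspaces $U'_\sigma$ of the span of $v_d,\dots,v_{F-d}$, with pole orders $T$. It extends to $\sigma=0$, and $v_{d-1}\notin U'_0$. The quadratic spaces $U_\sigma'^{\perp}/U'_\sigma$ have dimension $k+2$, and the rank at $\sigma=0$ is $k+1\geq2$. So at $\sigma=0$ there is an isotropic line different from the radical. It is a smooth point of the quadric, hence it extends to nearby $\sigma$. Adding it to $U'_\sigma$ gives a family $U_\sigma$ in $\mathcal{G}$. For $\sigma\neq0$ the quadric is irreducible, and its general point has pole order $F+1-d$. Thus $U_\sigma\in\Omega$, and so $U_0\in\Omega_0$. It follows that $\Omega_0$ has pure codimension $w$ in $\mathcal{G}_0$.

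Next we show that $\Omega_0$ is a union of cells. For $a+b\leq F$, the operators
\[
u\longmapsto q_\sigma(u,v_a)\,v_b-q_\sigma(u,v_b)\,v_a
\]
are infinitesimal isometries which preserve the filtration by pole order. Their exponentials act on $\mathcal{G}$ and preserve $\Omega$. At $\sigma=0$, those with $a,b\geq d$ span the nilradical of the Borel subalgebra for $V/\CC v_{d-1}$. Those with $a=d-1$ span $\operatorname{Hom}(V/\CC v_{d-1},\CC v_{d-1})$. So the orbits in $\mathcal{G}_0$ are exactly the cells.

Let $\N^+$ correspond to a cell of codimension $w$ in $\Omega_0$. This cell is open in $\Omega_0$. The Schubert cells in the boundary of the cell for $\sigma\neq0$ give families whose closures meet $\mathcal{G}_0$ in unions of cells of codimension greater than $w$. So these closures miss the cell of $\N^+$.

Now suppose that $\N^+$ is proper. Let $(C_0,P_0)$ be a general point of a component of dimension $\beta(\N^+)=2g-2+k-w$, and let $\omega_0$ be a differential with a zero of order $F$ at $P_0$. In the Hodge bundle over the Kuranishi space, let $\mathcal{X}$ be the germ at $(C_0,P_0,\omega_0)$ of the locus where $\omega$ vanishes at $P$ to order at least $F-1$. Its components have dimension at least $4g-2-(F-1)=2g+k$. By the Weierstrass preparation theorem we can write $\omega=t^{F-1}(t+\sigma)\,u(t)^2dt$ on $\mathcal{X}$, with a unit $u$.

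On $\mathcal{X}$ we have $h^1((F+1-d)P)=1$: it is at least $1$ because of $\omega$, and at most $1$ by semicontinuity. So the spaces $H^0((F+1-d)P)/\CC$ form a vector bundle of rank $\nu+1$. Sending $f$ to the truncation of $fu$ embeds each of them in $V$. The image is $q_\sigma$-isotropic by the residue theorem. We obtain a map $\varphi\colon\mathcal{X}\to\mathcal{G}$ which sends the base point into the cell of $\N^+$.

Since $\mathcal{G}$ is smooth, the components of $\varphi^{-1}(\Omega)$ have dimension at least $2g+k-w$. The part over $\sigma=0$ consists of the triples with semigroup $\N^+$, so it has dimension $2g-1+k-w$. Hence $\varphi^{-1}(\Omega)$ has dimension exactly $2g+k-w$, and $\sigma\neq0$ at its general points. At such a point $F$ is a gap, and the positive nongaps up to $F+1-d$ are $T\cup\{F+1-d\}$. So the semigroup is $\N$. Conversely, every nearby pointed curve with semigroup $\N$ arises in this way, with $\omega$ unique up to a factor. Thus $\M$ has a component of dimension $2g-1+k-w=\beta(\N)$.
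\end{proof}

\begin{thm}\label{main}
Let $\N$ be a numerical semigroup of genus $g>1$, and let $d=\ell_g-\ell_{g-1}$. If
\[
2g-2+\lambda(\N)-\dim\mathrm{T}^{1,+}(\CC[\N])\ \geq\ 19(g-d)+7,
\]
then $\N$ is a Weierstrass semigroup, and $\M$ has an irreducible component of dimension exactly $2g-2+\lambda(\N)-\dim\mathrm{T}^{1,+}(\CC[\N])$.
\end{thm}

\begin{proof}
Since $\lambda(\N)\leq g$, the hypothesis gives $19(g-d)<3g$. Hence $3d>2g$ and $\N\in\mathfrak{S}(F)$. From $F=\ell_{g-1}+d\geq g-1+d$ we get $k\leq g-d$. Applying Proposition \ref{split} $k$ times, we reach a symmetric semigroup $\N'\in\mathfrak{S}(2g-1)$ with $w(\N')=w(\N)$, and it suffices to show that $\N'$ is proper. Its multiplicity $m'$ is at least $d$. By Lemma \ref{beta},
\[
2g-1-w(\N')=\beta(\N)-k\geq18(g-d)+7\geq18(g-m')+7 .
\]
So Theorem \ref{symm} applies.
\end{proof}

\begin{cor}
The monomial curve of a semigroup as in Theorem \ref{main} is negatively smoothable.
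\end{cor}

\begin{proof}
By Pinkham's theorem \cite[Thm.~13.9]{Pi} this is equivalent to $\M\neq\emptyset$.
\end{proof}

\begin{rmk}
The spaces $\M$ are defined over $\mathbb{Q}$, so the results hold over every algebraically closed field of characteristic zero. We have not optimized the constants. Positivity of $\beta(\N)$ alone does not imply existence: Buchweitz's semigroup with the gaps $1,\dots,12,19,21,24,25$ has $\beta(\N)=15$ and is not a Weierstrass semigroup, see \cite{EH}. Our construction produces one component of $\M$, which by Theorem \ref{cfsv} has the least possible dimension. It does not decide whether there are also components of larger dimension.
\end{rmk}

\end{document}
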